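# A short proof of the sharp-interface limit for axisymmetric two-phase membranes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helmers proved that a phase-field model for rotationally symmetric two-phase membranes is equi-coercive and Γ-converges to the Canham–Helfrich energy with line tension. The difficulty is that limit surfaces may be pinched at the axis. We give a short, self-contained proof based on Kenmotsu's linear differential equation for surfaces of revolution. The equation stays regular at the axis, which gives compactness. It also reduces the opening of all the pinches to moving a plane curve off the origin, so no gluing is needed.

## 1. Statement and background

### Setting

Let $I=(0,L)$. A curve $\gamma=x+iy:\bar I\to\mathbb C$ with $y\ge0$ generates a surface by rotation about the $x$-axis. Put $Z=\{t\in\bar I:y(t)=0\}$. The speed, area measure and principal curvatures are given by
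$$
q=|\gamma'|,\qquad d\mu=\rho\,dt,\quad \rho=2\pi qy,\qquad
\kappa_1=\frac{x''y'-y''x'}{q^3},\qquad \kappa_2=\frac{x'}{qy}.
$$
We write $H=\kappa_1+\kappa_2$ and $K=\kappa_1\kappa_2$.

Fix $A_0>0$, $m\in[-1,1]$ and $C_0>1$. Let $k,k_G,H_s,W$ be continuous functions on $[-C_0,C_0]$ such that

* **(A1)** $-4k<k_G\le0$ everywhere, and $k_G(0)=0$;
* **(A2)** $W\ge0$ vanishes exactly at $\pm1$ and is differentiable at these two points.

Let $\mathcal C$ be the set of Lipschitz curves of constant speed such that $y\ge 0$, the set $Z$ is finite and contains $0$ and $L$, and
$$
\gamma\in W^{2,1}_{\rm loc}(I\setminus Z),\qquad \int(\kappa_1^2+\kappa_2^2)\,d\mu<\infty,\qquad \mu(I)=A_0 .
$$
Define
$$
\mathcal B(\gamma,u)=\int \Big(k(u)\big(H-H_s(u)\big)^2+k_G(u)K\Big)d\mu,\qquad
\mathcal M_\varepsilon(\gamma,u)=\int\Big(\varepsilon\frac{u'^2}{q^2}+\frac{W(u)}{\varepsilon}\Big)d\mu .
$$
Consider pairs $(\gamma,u)$ with $\gamma\in\mathcal C$ and $\int u\,d\mu=mA_0$.

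* The pair is *diffuse* if $Z=\{0,L\}$, $u\in W^{1,1}_{\rm loc}(I)$, $|u|\le C_0$ and $\int u'^2d\mu<\infty$. Its energy is
$$\mathcal E_\varepsilon=\mathcal B+\mathcal M_\varepsilon .$$
* The pair is *sharp* if $u$ takes values in $\{\pm1\}$ and is piecewise constant in $I\setminus Z$, with a locally finite jump set $S\subset I\setminus Z$ such that $\ell:=2\pi\sum_{s\in S}y(s)<\infty$. Jumps may accumulate at $Z$. Its energy is
$$\mathcal E=\mathcal B+\sigma\ell,\qquad \sigma=2\int_{-1}^1\sqrt W .$$

Extend $\mathcal E_\varepsilon$ and $\mathcal E$ by $+\infty$ to $X=W^{1,1}(I;\mathbb C)\times L^1(I)$.

**Theorem.** *Assume (A1) and (A2), and let $\varepsilon_n\to0$.*

1. *If $\sup_n\mathcal E_{\varepsilon_n}(\gamma_n,u_n)<\infty$ and $\gamma_n(0)$ is bounded, then a subsequence converges in $X$ to a sharp pair.*
2. *If $(\gamma_n,u_n)\to(\gamma,u)$ in $X$, then $\liminf_n\mathcal E_{\varepsilon_n}(\gamma_n,u_n)\ge\mathcal E(\gamma,u)$.*
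3. *For each sharp pair $(\gamma,u)$ there are pairs $(\gamma_\varepsilon,u_\varepsilon)\to(\gamma,u)$ in $X$ with $\limsup_{\varepsilon\to0}\mathcal E_\varepsilon(\gamma_\varepsilon,u_\varepsilon)\le\mathcal E(\gamma,u)$.*

The bound on $\gamma_n(0)$ only removes the invariance under translations along the axis. The same normalisation is made in the proof of [3, Lemma 4.1].

### Previous results

The theorem is due to Helmers [3, Theorem 3.1]. He takes $k_G(u)=\min(u^2,1)\tilde k_G(u)$ with $-2k<\tilde k_G\le0$, and a double well $W$ that is $C^2$ near $\pm1$. These assumptions imply (A1) and (A2). His is the only proof of the full statement that I know of.

Choksi and Veneroni [1] and Choksi, Morandotti and Veneroni [2] proved compactness and lower semicontinuity for the axisymmetric one-phase and sharp two-phase energies. Their parameter range is $-4k<k_G<0$ in our notation. Helmers [4] treats a different model, which allows kinks. Olbermann and Röger [9] prove compactness and a lower bound without symmetry, for Willmore-type energies under a smallness assumption. None of these papers gives part 3.

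### What is new

The contribution is the proof. The slightly weaker hypotheses are a by-product.

In [3], the behaviour at the axis, the length bound and the compactness of curves need three separate arguments (Lemmas 2.1, 2.3 and 4.1). Here all three are read off from one linear equation, (2) below.

The recovery sequence in [3] is built in stages (Lemmas 4.3–4.6 and Corollary 4.7). One reduces to finitely many interfaces, flattens each pole with a circular arc and a segment, and inserts catenoids using further matched arcs. The constraints are repaired after each stage. Here the curve comes from one global formula, (8), and a dilation. The phase field is given by one formula, (10). There are no matching conditions, no case distinctions and no preliminary density results.

Equation (2) and the associated plane curve are Kenmotsu's [5, 6]. The treatment of the phase field adapts the classical method of Modica and Mortola [7, 8]. The idea of setting $u=0$ on the necks, to switch off the Gauss term, is Helmers's. Everything needed from these sources is proved below, using only textbook real analysis.

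## 2. Kenmotsu's equation

Let $\gamma$ be a $W^{2,1}_{\rm loc}$ curve on an interval where $y>0$ and $q>0$. The speed need not be constant. Put
$$
\tau=\gamma'/q,\qquad z=y\tau .
$$
Then
$$
y=|z|,\qquad \gamma'=q\,z/|z|,\qquad \kappa_2=\operatorname{Re}(1/z). \tag{1}
$$
We have $\tau'=-iq\kappa_1\tau$. Also $iq=i\overline{\gamma'}\tau=y'\tau+iq\kappa_2z$. Hence $z'=y'\tau+y\tau'$ becomes
$$
\boxed{\,z'=iq\,(1-Hz).\,} \tag{2}
$$
For $\gamma\in\mathcal C$, set $z=0$ on the finite set $Z$. Then $z$ is continuous and $Hz\in L^2(I)$. So $z\in W^{1,2}(I)$, and (2) holds a.e. on $I$.

The only estimate we need for this equation is the following. If $w$ is absolutely continuous and $w'=-i\omega w+f$, with $\omega$ real-valued and $f\in L^1$, then
$$
\big|\,|w|'\,\big|\le|f|\quad\text{a.e.} \tag{3}
$$
Indeed, $|w|'=\operatorname{Re}(\bar wf)/|w|$ a.e. where $w\ne0$, and $|w|'=0$ a.e. where $w=0$.

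**Lemma 1 (zeros).** *Let $z\in W^{1,2}(I)$ solve (2) with $z(0)=0$, where $q>0$ is constant and $H$ is any real measurable function with $\int H^2|z|\,dt<\infty$. Then the zero set $Z$ of $z$ in $\bar I$ is finite, and $|z|\ge c\operatorname{dist}(\cdot,Z)$ for some $c>0$.*

*Proof.* Let $z(s)=0$. By (3), $|z(t)|\le q|t-s|$. By (2) and Cauchy–Schwarz,
$$
|z(t)-iq(t-s)|\le q\,\Big|\int_s^tH^2|z|\Big|^{1/2}\Big|\int_s^t|z|\Big|^{1/2}=o(|t-s|)\qquad(t\to s).
$$
Both claims follow by compactness of $\bar I$. ∎

Equation (2) also lets us build surfaces from plane curves.

**Lemma 2 (plane curves).** *Let $\zeta\in W^{2,2}(I;\mathbb C)$ vanish exactly at $0$ and $L$, and let $\zeta'\ne0$ on $\bar I$. For $x_0\in\mathbb R$ put*
$$
\gamma(t)=x_0+\int_0^t i\,\overline{\zeta'}\,\frac{\zeta}{|\zeta|}.
$$
*Then $\gamma$ is Lipschitz, lies in $W^{2,2}_{\rm loc}(I)$, and satisfies*
$$
q=|\zeta'|,\qquad y=|\zeta|,\qquad z=i\,\overline{\zeta'}\zeta/q,\qquad H=\operatorname{Im}(\overline{\zeta'}\zeta'')/q^3 .
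$$

*Proof.* The regularity and the formula for $q$ are clear. Since $y(0)=0$ and $y'=\operatorname{Re}(\overline{\zeta'}\zeta)/|\zeta|=|\zeta|'$, we get the formulas for $y$ and $z$. Let $\kappa=\operatorname{Im}(\overline{\zeta'}\zeta'')/q^3$ be the curvature of $\zeta$, so that $(\zeta'/q)'=i\kappa\zeta'$. Differentiating $z$ gives $z'=iq(1-\kappa z)$. Comparison with (2) yields $H=\kappa$. ∎

Thus the mean curvature of the surface is the curvature of $\zeta$, and the distance to the axis is $|\zeta|$. Locally, a line through the origin corresponds to two flat discs joined at their centres, and a line missing the origin corresponds to a catenoid. This is the idea behind Section 4.

### The bending energy

Put
$$
h=H\sqrt\rho,\qquad g=(\kappa_1-\kappa_2)\sqrt\rho=h-2\kappa_2\sqrt\rho ,
$$
and let $\|\cdot\|$ be the norm of $L^2(I,dt)$. Then $\int(\kappa_1^2+\kappa_2^2)\,d\mu=\frac12(\|h\|^2+\|g\|^2)$ and
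$$
h^2-g^2=4K\rho=-8\pi(\operatorname{Im}\tau)' .
$$
Integrating over compact subintervals and using $|\tau|=1$ gives
$$
\|g\|^2\le\|h\|^2+16\pi\qquad\text{if }y>0\text{ throughout }I. \tag{4}
$$
With $a=k+k_G/4>0$ and $b=-k_G/4\ge0$, we have
$$
\mathcal B(\gamma,u)=\big\|\sqrt{a(u)}\,h\big\|^2+\big\|\sqrt{b(u)}\,g\big\|^2+\int_I k(u)H_s(u)\big(H_s(u)\rho-2\sqrt\rho\,h\big)\,dt. \tag{5}
$$
To pass to limits in (5) we use a consequence of dominated convergence:

**(∗)** If $c_n\to c$ a.e., the $c_n$ are uniformly bounded, and $f_n\to f$ weakly (respectively strongly) in $L^2$, then $c_nf_n\to cf$ weakly (respectively strongly) in $L^2$.

## 3. Compactness and the lower bound

Let $(\gamma_n,u_n)$ be as in part 1. We pass to subsequences without relabelling.

**Bounds.** By (5) and $\int\rho_n=A_0$,
$$
\mathcal B(\gamma_n,u_n)\ge(\min a)\|h_n\|^2-C\|h_n\|.
$$
So $\|h_n\|$ and $\mathcal M_{\varepsilon_n}(\gamma_n,u_n)$ are bounded, and by (4) so is $\|g_n\|$. Integrating (2) over $I$, with $z_n(0)=z_n(L)=0$, bounds the length:
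$$
q_nL=q_n\int_IH_nz_n\,dt\le\frac1{2\pi}\int|H_n|\,d\mu_n\le\frac{\sqrt{A_0}}{2\pi}\|h_n\| .
$$
Hence $|z_n|=y_n\le q_nL$ is bounded too.

**The curves.** Let $F(w)=w/\sqrt{|w|}$ and $F(0)=0$, so that $F$ is continuous on $\mathbb C$. Equation (2) reads
$$
z_n'=iq_n-i\sqrt{q_n/2\pi}\;h_nF(z_n). \tag{6}
$$
Thus $z_n$ is bounded in $W^{1,2}(I)$. We may assume that

* $q_n\to q$ and $\gamma_n(0)\to x_0$;
* $z_n\to z$ uniformly and weakly in $W^{1,2}$;
* $h_n\rightharpoonup h$ and $g_n\rightharpoonup g$ in $L^2$.

Then $\rho_n\to\rho:=2\pi q|z|$ uniformly, so $\int\rho=A_0$ and $q>0$. Since $F(z_n)\to F(z)$ uniformly, (6) passes to the limit. Therefore $z$ solves (2), with $H:=h/\sqrt\rho$ where $z\ne0$ and $H:=0$ elsewhere. By Lemma 1, the zero set $Z$ of $z$ is finite.

Off $Z$ we have $\gamma_n'=q_nz_n/|z_n|\to qz/|z|$. By dominated convergence, $\gamma_n$ converges in $W^{1,1}$, and hence uniformly, to a curve $\gamma$ with
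$$
y=|z|,\qquad \gamma'=qz/|z|\in W^{1,2}_{\rm loc}(I\setminus Z).
$$
So $z$ is the function associated with $\gamma$ in Section 2, and (2) shows that $H$ is the mean curvature of $\gamma$. By (1), $\kappa_{2,n}\to\kappa_2$ locally uniformly off $Z$, so $g=h-2\kappa_2\sqrt\rho$. Thus $h$ and $g$ are also the functions associated with $\gamma$. They lie in $L^2$, so $\gamma\in\mathcal C$.

**The phases.** The function $G(v)=2\int_0^v\sqrt W$ is $C^1$ and strictly increasing, with $G(1)-G(-1)=\sigma$. The arithmetic–geometric mean inequality gives
$$
2\pi\int_Iy_n\,|(G\circ u_n)'|\,dt\le\mathcal M_{\varepsilon_n}(\gamma_n,u_n). \tag{7}
$$
Hence $G\circ u_n$ is bounded in $BV$ on each compact interval in $I\setminus Z$. By Helly's theorem and continuity of $G^{-1}$, we may assume that $u_n\to u$ a.e., with $G\circ u\in BV_{\rm loc}(I\setminus Z)$. Since $|u_n|\le C_0$, we get $u_n\to u$ in $L^1$ and
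$$
\int u\,d\mu=mA_0,\qquad \int W(u)\,d\mu=\lim_n\int W(u_n)\,d\mu_n=0 .
$$
So, after a change on a null set, $u$ takes values in $\{\pm1\}$ and is piecewise constant, with a jump set $S$ that is locally finite in $I\setminus Z$.

Take finitely many jumps $s$. Surround them by disjoint small intervals $J_s$, each containing only one jump, such that $u_n\to u$ at their endpoints. By (7),
$$
\liminf_n\mathcal M_{\varepsilon_n}(\gamma_n,u_n)\ge2\pi\sigma\sum_s\inf_{J_s}y.
$$
Shrinking the intervals and then exhausting $S$ gives
$$
\liminf_n\mathcal M_{\varepsilon_n}(\gamma_n,u_n)\ge\sigma\ell .
$$
In particular $\ell<\infty$, so $(\gamma,u)$ is sharp. This proves part 1.

**The lower bound.** In part 2 we may assume that the lower limit is finite, and pass to a subsequence of bounded energy that attains it. Convergence in $W^{1,1}$ bounds $\gamma_n(0)$, so everything above applies. By (5), (∗) and weak lower semicontinuity of the norm,
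$$
\liminf_n\mathcal B(\gamma_n,u_n)\ge\mathcal B(\gamma,u).
$$
Adding the last two inequalities proves part 2. ∎

## 4. The upper bound

Fix a sharp pair $(\gamma,u)$. The energies and constraints do not depend on the parametrisation, so after rescaling $I$ we may assume $q=1$. Put
$$
U_\delta=\{t\in I:\operatorname{dist}(t,Z)>\delta\}.
$$
All $o$- and $O$-terms below are uniform in $t$.

### Opening the pinches

**Lemma 3.** *For small $\delta>0$ there is a Lipschitz curve $\gamma_\delta\in W^{2,2}_{\rm loc}(I)$ generating a surface of area $A_0$, with $\gamma_\delta(0)=\gamma(0)$, $y_\delta(L)=0$ and $y_\delta>0$ in $I$, such that as $\delta\to0$*
$$
q_\delta=1+o(\delta),\qquad z_\delta=z+o(\delta),\qquad \|h_\delta-h\|\to0,\qquad \|\mathbf 1_{U_\delta}g_\delta-g\|\to0 .
$$

*Proof.* **Step 1: cut off $H$.** Let $\hat H=H\mathbf 1_{U_\delta}\in L^2(I)$, and let $\hat\zeta$ be the unit-speed plane curve with curvature $\hat H$:
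$$
\theta(t)=\int_0^t\hat H,\qquad \hat\zeta(t)=\int_0^te^{i\theta}.
$$
Then $\hat z=ie^{-i\theta}\hat\zeta$ solves $\hat z'=i(1-\hat H\hat z)$. Hence $w=\hat z-z$ satisfies
$$
w'=-i\hat Hw+i(H-\hat H)z,\qquad w(0)=0.
$$
On $I\setminus U_\delta$, a set of measure $O(\delta)$, we have $y\le\delta$. So (3) gives
$$
|\hat z-z|\le\int_{I\setminus U_\delta}|H|y\le\Big(\int_{I\setminus U_\delta}H^2y\Big)^{1/2}\Big(\int_{I\setminus U_\delta}y\Big)^{1/2}=o(\delta).
$$
In particular $|\hat\zeta(L)|=|\hat z(L)|=o(\delta)$.

**Step 2: close the plane curve and move it off the origin.** Put
$$
\zeta(t)=\hat\zeta(t)-\frac tL\,\hat\zeta(L)-t(L-t)\,\xi, \tag{8}
$$
where $\xi\in\mathbb C$ satisfies $|\xi|<\delta^2$ and is not a value of the map
$$
I\ni t\longmapsto\frac{\hat\zeta(t)-(t/L)\hat\zeta(L)}{t(L-t)} .
$$
Such a $\xi$ exists because the image of a $C^1$ curve has zero area. Then $\zeta$ vanishes exactly at $0$ and $L$.

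The difference $\zeta-\hat\zeta$ is a quadratic polynomial with coefficients $o(\delta)$. Thus
$$
\zeta=\hat\zeta+o(\delta),\qquad \zeta'=e^{i\theta}+o(\delta),\qquad \zeta''=i\hat He^{i\theta}+o(\delta).
$$
Lemma 2, with $x_0=\gamma(0)$, now gives a curve $\gamma_\delta$ with
$$
q_\delta=1+o(\delta),\qquad z_\delta=\hat z+o(\delta)=z+o(\delta),\qquad H_\delta=(1+o(\delta))\hat H+o(\delta). \tag{9}
$$
Its area is $2\pi\int q_\delta|z_\delta|=A_0+o(\delta)$. A dilation about $\gamma(0)$ by a factor $1+o(\delta)$ makes the area exactly $A_0$ and preserves (9).

**Step 3: convergence of the curvatures.** By Lemma 1, $y\ge c\operatorname{dist}(\cdot,Z)$. Hence on $U_\delta$ we have $y_\delta=(1+o(1))y$ and $\rho_\delta=(1+o(1))\rho$. By (9),
$$
h_\delta=(1+o(1))\mathbf 1_{U_\delta}h+o(\delta)\to h\quad\text{in }L^2.
$$
By (1), $|\kappa_{2,\delta}-\kappa_2|\le|z_\delta-z|/(yy_\delta)$, so
$$
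\int_{U_\delta}|\kappa_{2,\delta}-\kappa_2|^2\rho_\delta\,dt\le o(\delta^2)\int_{U_\delta}\frac{dt}{y^3}=o(\delta^2)\,O(\delta^{-2})\to0 .
$$
Therefore $\mathbf 1_{U_\delta}\kappa_{2,\delta}\sqrt{\rho_\delta}\to\kappa_2\sqrt\rho$ in $L^2$, which gives the claim for $g_\delta$. ∎

### The phase field

**The profile.** Fix $\eta>0$. Invert the function $v\mapsto\int_0^v(W+\eta)^{-1/2}$ on $[-1,1]$, and extend the inverse by the constants $\pm1$. Cut its graph at the origin and insert a horizontal segment of length $2\eta$. This gives a Lipschitz function $p:\mathbb R\to[-1,1]$ and a number $R>\eta$ with
$$
p=0\ \text{ on }[-\eta,\eta],\qquad p=\operatorname{sign}\ \text{ outside }[-R,R].
$$
On the rising parts, $p'=\sqrt{W(p)+\eta}$. So $e:=p'^2+W(p)$ is bounded, vanishes outside $[-R,R]$, and satisfies
$$
\int_{\mathbb R}e\le\sigma_\eta:=2\int_{-1}^1\sqrt{W+\eta}+2\eta W(0).
$$
Note that $\sigma_\eta\to\sigma$ as $\eta\to0$. Until the last paragraph, $\eta$ is fixed and constants may depend on it.

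**The definition.** The set $\Sigma=S\cup Z$ is compact and countable. Put $d=\operatorname{dist}(\cdot,\Sigma)$ and $r=ud$. Since $u$ changes sign only across $\Sigma$, the function $r$ is Lipschitz, with $|r'|=1$ a.e. Fix a nonzero, nonnegative $\beta\in C_c^\infty(I\setminus\Sigma)$. We use the curve $\gamma_\delta$ with $\delta=\eta\varepsilon$, and the Lipschitz phase field
$$
u_\varepsilon=p(r/\varepsilon)+\alpha_\varepsilon\beta, \tag{10}
$$
where $\alpha_\varepsilon\in\mathbb R$ is determined by $\int u_\varepsilon\,d\mu_\delta=mA_0$.

Outside $T_\varepsilon=\{d\le R\varepsilon\}$ we have $p(r/\varepsilon)=u$. Moreover $|T_\varepsilon|\to|\Sigma|=0$, and $T_\varepsilon$ is disjoint from $\operatorname{supp}\beta$ for small $\varepsilon$.

**One estimate for all interfaces.** If $f\ge0$ is a bounded Borel function vanishing outside $[-R,R]$, then
$$
\frac{2\pi}\varepsilon\int_If(r/\varepsilon)\,y_\delta\,dt\le\ell\int_{\mathbb R}f+C\,|T_\varepsilon|\sup f. \tag{11}
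$$
To see this, split $I$, up to a countable set, into the intervals $V_s=\{t:|t-s|=d(t)\}$ with $s\in\Sigma$. Since $y$ is 1-Lipschitz and $y_\delta=y+o(\delta)$, we have $y_\delta\le y(s)+C\varepsilon$ on $V_s\cap T_\varepsilon$. The terms $C\varepsilon$ add up to the last term of (11). If $s\in Z$, then $y(s)=0$. If $s\in S$, then $r(t)=\pm(t-s)$ on $V_s$ with a fixed sign, so $\varepsilon^{-1}\int_{V_s}f(r/\varepsilon)\,dt\le\int_{\mathbb R}f$. Summing over $s$ proves (11).

**The constraint.** Taking $f=\mathbf 1_{[-R,R]}$ in (11) gives $\mu_\delta(T_\varepsilon)=O(\varepsilon)$. Since also $\rho_\delta=\rho+o(\varepsilon)$,
$$
\int p(r/\varepsilon)\,d\mu_\delta=\int u\,d\mu+O(\varepsilon)=mA_0+O(\varepsilon).
$$
As $\int\beta\,d\mu_\delta\to\int\beta\,d\mu>0$, it follows that $\alpha_\varepsilon=O(\varepsilon)$. Hence $|u_\varepsilon|\le C_0$ for small $\varepsilon$, and $u_\varepsilon\to u$ locally uniformly off $\Sigma$.

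**The line energy.** By (A2), $W(\pm1+v)=o(|v|)$ as $v\to0$. So $\operatorname{supp}\beta$ contributes $O(\varepsilon^3)+o(\varepsilon)/\varepsilon=o(1)$ to $\mathcal M_\varepsilon(\gamma_\delta,u_\varepsilon)$. Elsewhere the integrand, with respect to $dt$, is
$$
(1+o(1))\,\frac{2\pi}\varepsilon\,e(r/\varepsilon)\,y_\delta .
$$
Taking $f=e$ in (11) gives
$$
\limsup_{\varepsilon\to0}\mathcal M_\varepsilon(\gamma_\delta,u_\varepsilon)\le\sigma_\eta\ell .
$$

**The bending energy.** By (4), $g_\delta\in L^2$, so the principal curvatures of $\gamma_\delta$ lie in $L^2(\mu_\delta)$. Off $U_\delta$ we have $d\le\eta\varepsilon$, so $u_\varepsilon=0$ there for small $\varepsilon$. Since $b(0)=0$, we may replace $g_\delta$ by $\mathbf 1_{U_\delta}g_\delta$ in (5). Lemma 3 and (∗) then give
$$
\mathcal B(\gamma_\delta,u_\varepsilon)\to\mathcal B(\gamma,u).
$$

**Conclusion.** Let $\psi_\varepsilon$ be the increasing reparametrisation of $\bar I$ for which $\gamma_\delta\circ\psi_\varepsilon$ has constant speed. Then $(\gamma_\delta\circ\psi_\varepsilon,u_\varepsilon\circ\psi_\varepsilon)$ is a diffuse pair with the same energy. Since $q_\delta\to1$ uniformly, its speed tends to $1$ and $\psi_\varepsilon\to\mathrm{id}$ uniformly. Hence $z_\delta\circ\psi_\varepsilon\to z$ uniformly, and (1) gives $(\gamma_\delta\circ\psi_\varepsilon)'\to\gamma'$ off $Z$. Since $u$ is locally constant off $\Sigma$, also $u_\varepsilon\circ\psi_\varepsilon\to u$ off $\Sigma$. By dominated convergence, these pairs converge to $(\gamma,u)$ in $X$.

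Finally, apply this with $\eta=1/j$ for $j=1,2,\dots$. Choose $\varepsilon_j\downarrow0$ such that, for $\varepsilon\le\varepsilon_j$, the $j$-th family lies within $1/j$ of $(\gamma,u)$ in $X$ and satisfies
$$
\mathcal E_\varepsilon\le\mathcal B(\gamma,u)+\sigma_{1/j}\,\ell+1/j.
$$
Using the $j$-th family for $\varepsilon_{j+1}<\varepsilon\le\varepsilon_j$ proves part 3. ∎
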